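# A short proof that ReLU network synthesis from a parameter multiset is $\Sigma_2^{\mathsf P}$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a Boolean circuit, a multiset of numbers and a bound on the number of neurons, can the numbers be arranged into a ReLU network that agrees with the circuit on every Boolean input? Myrisiotis proved that this problem is $\Sigma_2^{\mathsf P}$-complete, even for four neurons and monotone threshold targets. The proof rests on a long case analysis of parameter placements. We give a short, self-contained proof. Our multiset has only two odd entries and only three positive entries, so parity and signs determine the working part of any correct network, whatever its size. The proof also gives hardness for integer parameters, for every bound of at least four neurons, and for three neurons when numbers may be left unused.

## 1. Introduction

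### The problem

We use the model of Myrisiotis [3]. Write $\rho(t)=\max\{0,t\}$, and write $[P]\in\{0,1\}$ for the truth value of a statement $P$.

A *network* is a directed acyclic graph without parallel edges. Its vertices are *inputs* $x_1,\dots,x_d$, which have no incoming edges, and *neurons*. One neuron is the *output*, and the others are *hidden*. The *parameters* of a neuron are the weights of its incoming edges and its bias, which may be absent. Every neuron must have at least one parameter and a path to the output. A hidden neuron applies $\rho$ to its bias plus the weighted sum of its predecessors. The output computes such an affine form without applying $\rho$.

An instance of **Synthesis** consists of a Boolean circuit computing a function $f:\{0,1\}^d\to\{0,1\}$, an explicitly listed multiset $W$ of rationals in binary (the *inventory*), and a *cap* on the number of neurons, output included. The question is whether some network within the cap equals $f$ on all of $\{0,1\}^d$, with each parameter using its own occurrence from $W$. Under the *at-most-once* rule, occurrences may be left unused. Under the *exactly-once* rule, all must be used.

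### Previous work

The following is Theorem 1.1 of [3], restated there as Theorem 4.12.

> Under either rule, Synthesis is $\Sigma_2^{\mathsf P}$-complete under polynomial-time many-one reductions. Hardness holds with cap four, even when the circuit computes a monotone threshold function with positive rational coefficients.

To our knowledge, the proof in [3] is the only previous one. It starts from a subset-sum blocking problem with congruence conditions, and uses auxiliary primes, replicated input blocks and identities between Laurent polynomials in two scales. It takes seven lemmas in the main text and nineteen more in an appendix that excludes the unintended placements on four neurons. The other classifications in [3], for other kinds of specification, are separate results and are not treated here.

### What is new

We prove the theorem, in a stronger form, from two elementary lemmas.

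**Theorem 1.** *Synthesis is in $\Sigma_2^{\mathsf P}$ under both rules. It is $\Sigma_2^{\mathsf P}$-hard under polynomial-time many-one reductions*

- *for every fixed cap of at least three under the at-most-once rule, and*
- *for every fixed cap of at least four under the exactly-once rule.*

*Hardness holds even when $f$ is a monotone threshold function with positive coefficients and $W$ consists of integers. It also holds when the cap is removed.*

The simplification comes from the choice of inventory: two copies of $1$, one positive even number, and negative even numbers. Lemma 2 shows that, for the targets we use, a correct network built from such an inventory is a single threshold gate. Lemma 3 shows that choosing the weights of this gate is $\Sigma_2^{\mathsf P}$-hard. The proof of Theorem 1 is completed in Section 4. Section 5, which that proof does not need, shows that three is the smallest cap at which Synthesis is $\Sigma_2^{\mathsf P}$-hard, unless the polynomial hierarchy collapses.

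We import only the standard complete problem for $\Sigma_2^{\mathsf P}$.

**Fact** (Stockmeyer [4], Wrathall [7]). *Given a CNF formula $\psi(z_1,\dots,z_n)$ with at most three literals per clause, and $p\le n$, it is $\Sigma_2^{\mathsf P}$-complete to decide whether*
$$\exists a\in\{0,1\}^p\ \ \forall b\in\{0,1\}^{n-p}\ \ \neg\psi(a,b).\tag{$*$}$$

From [3] we keep two ideas. One is to encode the existential choice in small changes of threshold weights that matter only at exact subset sums. The other is to force one literal from each complementary pair by a calibration input. See Grüne and Wulf [2] for blocking problems in general. We also use the textbook digit encoding of 3SAT as subset sum [1, §34.5.5], the comparison of voters by desirability in weighted games [5], and the standard fact that two ReLUs simulate a threshold gate (see [6]). Everything we need from these sources is proved below.

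## 2. Parity and signs force a threshold gate

Let $\mathbf 0$ and $\mathbf 1$ be the all-zero and all-one inputs, and let $e_j$ be the $j$th unit vector. For a positive integer $q$ and a multiset $V$ of positive integers, define the inventory
$$W(q,V)=\{1,\,1,\,2q\}\ \uplus\ \{-2v: v\in V\}.$$

**Lemma 2.** *Let $f:\{0,1\}^d\to\{0,1\}$ satisfy*
$$f(\mathbf 0)=0,\qquad f(\mathbf 1)=f(\mathbf 1-e_j)=1\quad\text{for all }j.\tag{1}$$
*Suppose that a network of any size computes $f$, using each occurrence in $W(q,V)$ at most once. Then there are $v_1,\dots,v_d\in V\cup\{0\}$ such that $f(x)=\big[\sum_j v_jx_j\ge q\big]$ on $\{0,1\}^d$.*

*Proof.* On Boolean inputs, every input and every hidden neuron has a nonnegative integer value. Hence:

- **(i)** a hidden neuron with no odd parameter is always even;
- **(ii)** a hidden neuron with no positive parameter is always zero.

*Step 1: the first copy of $1$.* The function $f$ is not affine modulo $2$. Indeed, $f(\mathbf 1)=f(\mathbf 1-e_j)$ would make the coefficient of every $x_j$ even, so $f$ would be constant.

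Modulo $2$, the output is the sum of those of its terms whose parameter is $1$. Each such term is the constant $1$, an input, or a hidden neuron. So some hidden neuron $g$ enters the output with weight $1$ and is not always even. By (i), the second copy of $1$ is a parameter of $g$. All other parameters in the network are even. Therefore every other hidden neuron is always even, and $f\equiv g\pmod 2$.

*Step 2: the second copy of $1$.* If this copy were on an edge from a hidden neuron, $g$ would always be even. If it were on the edge from an input $x_j$, then $g$ would be even at $\mathbf 1-e_j$, where $f=1$. So it is the bias of $g$. Thus $g=\rho(1+E)$, where $E$, the weighted sum over the edges entering $g$, is always even. Such a $g$ is odd exactly when $E\ge0$, so
$$f(x)=[E(x)\ge 0].\tag{2}$$

*Step 3: the number $2q$.* By (1) and (2), $E(\mathbf 0)<0$. So $g$ has a hidden predecessor $h$ with $h(\mathbf 0)>0$. By (ii), $h$ has a positive parameter, which can only be $2q$. All three positive occurrences are now placed. By (ii), every hidden neuron other than $g$ and $h$ is always zero.

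By acyclicity, $g$ is not a predecessor of $h$, so all predecessors of $h$ vanish at $\mathbf 0$. Since $h(\mathbf 0)>0$, the number $2q$ is the bias of $h$. All edges entering $g$ or $h$ have negative weights. Consequently
$$h=\rho\Big(2q-\sum_j 2v_jx_j\Big),\qquad E=-\alpha h-\sum_j\beta_jx_j,$$
where $v_j\in V\cup\{0\}$, $\alpha>0$ and $\beta_j\ge0$.

Finally, $E(\mathbf 1)\ge0$ forces every $\beta_j$ to be zero. So (2) gives $f(x)=[h(x)=0]=\big[\sum_jv_jx_j\ge q\big]$. ∎

## 3. Choosing the weights of the gate is hard

From a sentence $(*)$ we construct a threshold function $f$ with threshold $q$, and a multiset $V$ of positive integers. The weights of $f$ that correspond to existential literals lie halfway between two integers. Rounding them will amount to choosing the assignment $a$.

We identify a Boolean vector with the set $X$ of its coordinates equal to one. For a function $w$ on coordinates, we write $w(X)=\sum_{c\in X}w(c)$.

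Delete repeated literals and tautological clauses from $\psi$. We may assume $p\ge2$, by adding unused existential variables. We may assume that the number $m$ of clauses is positive, by adding a unit clause on a new universal variable. Call the $2p$ literals on $z_1,\dots,z_p$ *existential*.

### Items

There are $2n+2m$ *items*: the $2n$ literals, and two slack items for each clause. Each item $c$ has a positive integer *size* $s(c)$, written with $n+m$ decimal digits. The $n$ low positions correspond to the variables, and the $m$ high positions to the clauses.

- A literal has digit $1$ at its variable and at each clause containing it.
- The two slack items of a clause have digits $1$ and $2$, respectively, at that clause.
- All other digits are $0$.

Let $T$ have digit $1$ at every variable and digit $4$ at every clause. A *test set* is either a set consisting of one item, or one of the pairs $B_i=\{z_i,\neg z_i\}$ with $i\le p$.

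The digits in any one position add up to at most $6$, so no carries occur in the size $s(Y)$ of a set $Y$ of items. This gives three properties.

**(S1)** *If $s(Y)=T$, then $Y$ contains exactly one literal of each variable, and these literals form a satisfying assignment of $\psi$. Every satisfying assignment arises from such a set $Y$.* Indeed, the slack items of a clause can supply $0$, $1$, $2$ or $3$. They can complete its digit to $4$ exactly when the clause contains a chosen literal.

**(S2)** *If $s(Y)=s(B_i)$, then $Y=B_i$.* The digit $2$ at $z_i$ forces $Y\supseteq B_i$, and all sizes are positive.

**(S3)** *Every test set $B$ has $2s(B)<T$.* A literal or complementary pair has digit at most $1$ in the highest position, because no clause is tautological. A slack item has a single nonzero digit, which is at most $2$. So $s(B)\le 2\cdot10^{n+m-1}$, whereas $T>4\cdot 10^{n+m-1}$.

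### The function $f$ and the multiset $V$

Put $M=p+1$ and $q=MT+p$. Give each item $c$ the weight
$$u(c)=\begin{cases}Ms(c)+\tfrac12&\text{if $c$ is an existential literal,}\\ Ms(c)&\text{otherwise.}\end{cases}$$
By (S1), a set $Y$ of items of size $T$ contains exactly $p$ existential literals. Hence
$$s(Y)=T\quad\Longrightarrow\quad u(Y)=MT+p/2<q.\tag{3}$$

The *level* of a test set $B$ is $\lfloor u(B)\rfloor$. It equals $Ms(B)$ for a singleton and $Ms(B)+1$ for a pair. Let $t_1<\dots<t_k$ be the distinct levels. We have $k\ge3$, since a literal and the two slack items of a clause have three different sizes. By (S3), $2t_k\le M(T-1)+2<q$.

For each level $t_j$, add a *guard* $y_j$ of weight
$$u(y_j)=q-t_j>q/2.$$
The input coordinates are the items and the guards, so $d=2n+2m+k$. The target is
$$f(X)=[u(X)\ge q].$$
All its weights are positive, and $f(\mathbf 0)=0$. There are at least three guards, and any two of them together weigh more than $q$. So $f$ satisfies (1).

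Let $V$ be the multiset of $d+2p$ positive integers consisting of $\lfloor u(c)\rfloor$ for every coordinate $c$, together with $\lceil u(\ell)\rceil$ for every existential literal $\ell$. An entry that comes from an item is at most the level of some test set containing that item, so it is less than $q/2$. Therefore
$$q-t_1>\dots>q-t_k\quad\text{are the $k$ largest distinct values in }V.\tag{4}$$

Say that a weight function $v$ on the coordinates *represents* $f$ if $f(X)=[v(X)\ge q]$ for all $X$.

**Lemma 3.**

**(a)** *If $(*)$ is true, then some assignment $v$ of distinct occurrences from $V$ to the coordinates represents $f$.*

**(b)** *If some $v$ with values in $V\cup\{0\}$ represents $f$, then $(*)$ is true.*

*Proof of (a).* Let $a$ witness $(*)$. Put $v(\ell)=\lceil u(\ell)\rceil$ for the $p$ existential literals true under $a$, and $v(c)=\lfloor u(c)\rfloor$ for every other coordinate. These are distinct occurrences from $V$.

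The functions $u$ and $v$ agree on guards, and a set with at least two guards reaches $q$ under both. For sets with one guard or none, we must show that
$$u(Y)\ge t\iff v(Y)\ge t$$
for every set $Y$ of items and every $t\in\{t_1,\dots,t_k,q\}$.

Write $t=M\sigma+\theta$, where $(\sigma,\theta)$ is $(s(c),0)$ for an item $c$, or $(s(B_i),1)$, or $(T,p)$. Both $u(Y)$ and $v(Y)$ lie between $Ms(Y)$ and $Ms(Y)+p$, and $0\le\theta\le p<M$. So both exceed $t$ if $s(Y)>\sigma$, and both are below $t$ if $s(Y)<\sigma$. Suppose that $s(Y)=\sigma$.

- If $(\sigma,\theta)=(s(c),0)$, then both are at least $M\sigma=t$.
- If $(\sigma,\theta)=(s(B_i),1)$, then $Y=B_i$ by (S2), and $u(Y)=v(Y)=t$.
- If $(\sigma,\theta)=(T,p)$, then $u(Y)<q$ by (3). By (S1), $Y$ encodes a satisfying assignment $(a',b)$ of $\psi$. Since $a$ is a witness, $a'\ne a$. Hence $v(Y)=MT+|\{i:a'_i=a_i\}|<q$ as well.

*Proof of (b).* Let $B$ be a test set of level $t_j$, so that $t_j\le u(B)<t_j+1$. Then $f(B\cup\{y_j\})=1$. If $j<k$, then also $f(B\cup\{y_{j+1}\})=0$, which implies $v(y_j)>v(y_{j+1})$. Every level has a test set, so
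$$v(y_1)>v(y_2)>\dots>v(y_k).$$
By (4), this forces $v(y_j)\le q-t_j$ for every $j$. Since $v(B)+v(y_j)\ge q$, every test set $B$ of level $t_j$ has $v(B)\ge t_j$. That is,
$$v(c)\ge Ms(c)\ \text{ for every item }c,\qquad v(B_i)\ge Ms(B_i)+1\ \text{ for every }i\le p.$$

The values of $v$ are integers, so each $B_i$ contains a literal $\ell_i$ with $v(\ell_i)\ge Ms(\ell_i)+1$. Let $a$ be the assignment making $\ell_1,\dots,\ell_p$ true.

Suppose that $\psi(a,b)$ holds for some $b$. By (S1), some set $Y$ of items contains $\ell_1,\dots,\ell_p$ and has $s(Y)=T$. Then $v(Y)\ge MT+p=q$, whereas $f(Y)=0$ by (3). This contradiction shows that $a$ witnesses $(*)$. ∎

## 4. Proof of Theorem 1

**Membership.** Every neuron has a parameter of its own, so a network has at most $|W|$ neurons and a description of polynomial length. Let $\Delta$ be the product of the denominators in $W$, and let $K=1+\sum_{w\in W}|w|$. By induction, on a Boolean input the value of the $i$th neuron in topological order is an integer multiple of $\Delta^{-i}$ of absolute value at most $K^i$. So networks can be evaluated exactly in polynomial time. The graph conditions, the cap and either inventory rule can also be checked in polynomial time. Thus "there is a legal network $N$ such that $N(x)=f(x)$ for all $x\in\{0,1\}^d$" is a $\Sigma_2^{\mathsf P}$ statement.

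**The reduction.** Given $(*)$, construct $f$, $q$ and $V$ as in Section 3. Output the inventory $W(q,V)$ and a circuit for $f$ that computes the integer $2u(X)$ by binary addition and compares it with $2q$. There are $O(n+m)$ numbers, each with $O(n+m)$ digits, so this takes polynomial time.

**Soundness.** Suppose that a network of any size computes $f$, under either rule. By Lemma 2, some $v$ with values in $V\cup\{0\}$ represents $f$. By Lemma 3(b), $(*)$ is true.

**Completeness.** Suppose that $(*)$ is true, and take $v$ from Lemma 3(a). The numbers $-2v(c)$ use $d$ of the $d+2p$ negative occurrences. Let $-\alpha$ be one of the others, and form the network
$$h=\rho\Big(2q-\sum_c2v(c)\,x_c\Big),\qquad g=\rho(1-\alpha h),\qquad N=1\cdot g.$$
The value $h$ is a nonnegative integer that is zero exactly when $f=1$. Since $\alpha\ge2$, we get $N=f$. This network has three neurons and obeys the at-most-once rule.

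Exactly $2p-1$ occurrences remain, all negative. For the exactly-once rule, add one hidden neuron without a bias. Put one remaining occurrence on its edge to the output. Put the other $2p-2$ on edges into it from distinct inputs. This gives a legal neuron, because $1\le 2p-2\le d$. It is zero on every Boolean input. The resulting network has four neurons, computes $f$, and uses every occurrence once.

Soundness does not depend on the cap, so the same reduction works for every larger cap and without a cap. ∎

## 5. The smallest hard cap

For unrestricted circuit targets, three is the smallest $\Sigma_2^{\mathsf P}$-hard cap under both rules, unless $\Sigma_2^{\mathsf P}=\mathsf P^{\mathsf{NP}}$. This follows from Theorem 1 and the next two propositions.

**Proposition 4.** *Synthesis with cap three is $\Sigma_2^{\mathsf P}$-complete under the exactly-once rule, if the target is not required to be monotone.*

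*Proof.* Keep the inventory $W(q,V)$. Add inputs $r_1,\dots,r_{2p-1}$, and use the target $f\wedge\neg r_1\wedge\dots\wedge\neg r_{2p-1}$.

If $(*)$ is true, take the three-neuron network of Section 4 and put the $2p-1$ remaining occurrences on edges from the $r_i$ to $g$. Each is at most $-2$, so $g=0$ whenever some $r_i=1$. The network computes the new target.

Conversely, take a network for the new target and delete the inputs $r_i$ with their edges. The result computes $f$. It may have neurons without parameters, but these are zero and the proof of Lemma 2 applies unchanged. Lemma 3(b) then gives $(*)$. ∎

**Proposition 5.** *Under either rule, Synthesis with cap at most two is in $\mathsf P^{\mathsf{NP}}$.*

*Proof.* A network with at most two neurons computes $A+\lambda\rho(A')$, with $A,A'$ affine. Put $L_1=A$ and $L_2=A+\lambda A'$. The network equals $\max(L_1,L_2)$ if $\lambda\ge0$, and $\min(L_1,L_2)$ if $\lambda<0$. We decide whether a network of the first kind computes $f$. The second kind is handled by the same procedure applied to $1-f$, $1-L_1$ and $1-L_2$.

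A *subcube* is the empty set or a set obtained by fixing some coordinates. Call it *wide* if it is obtained by fixing at most two. The complement of a union of two subcubes is an explicit union of at most $d^2$ wide subcubes. Given an affine $L$, a constant $\gamma$ and a subcube $Z$, we can maximize $L$ on $Z$ coordinate by coordinate. So we can test in polynomial time whether $L\le\gamma$ on $Z$ and, if so, compute the subcube $\{x\in Z:L(x)=\gamma\}$.

Use the oracle to list the family $\mathcal Z$ of wide subcubes on which $f$ vanishes, and to test whether they cover $f^{-1}(0)$. If $f=\max(L_1,L_2)$, they do, because $f^{-1}(1)$ is the union of the two subcubes $F_i=\{x:L_i(x)=1\}$. So if the test fails, there is no network of the first kind. If it succeeds, then $f=\max(L_1,L_2)$ holds exactly when:

1. $L_1,L_2\le1$ on the cube;
2. all wide subcubes in the explicit cover of the complement of $F_1\cup F_2$ belong to $\mathcal Z$;
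3. on each $Z\in\mathcal Z$ we have $L_1,L_2\le0$, and their two zero sets cover $Z$.

These conditions are clearly necessary. Conversely, condition 3 gives the value $0$ on $f^{-1}(0)$, and conditions 1 and 2 give the value $1$ on $f^{-1}(1)$.

Given $\mathcal Z$, all three conditions can be checked in polynomial time. For the covering in condition 3, count the points of the two subcubes and of their intersection. One further $\mathsf{NP}$ query therefore decides whether a suitable legal network exists. ∎

## References

[1] T. H. Cormen, C. E. Leiserson, R. L. Rivest and C. Stein. *Introduction to Algorithms*, 3rd edition. MIT Press, 2009.

[2] C. Grüne and L. Wulf. The complexity of blocking all solutions. arXiv:2502.05348, 2025.

[3] D. Myrisiotis. The complexity of ReLU network synthesis from a parameter multiset. arXiv:2611.04074, 2026.

[4] L. J. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3 (1976), 1–22.

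[5] A. D. Taylor and W. S. Zwicker. *Simple Games: Desirability Relations, Trading, Pseudoweightings*. Princeton University Press, 1999.

[6] R. R. Williams. Limits on representing Boolean functions by linear combinations of simple functions: thresholds, ReLUs, and low-degree polynomials. In *Proceedings of the 33rd Computational Complexity Conference*, 2018.

[7] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3 (1976), 23–33.
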